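\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{\mathsf{T}}
\newcommand{\zm}{z_{\max}}

\title{The central charge of CFTs in large dimension\\ without a sparseness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a unitary conformal field theory in large dimension $D$ has an exponentially large central charge if it contains a scalar primary with $1/2<\Delta_\phi/D<3/4$. Nothing is assumed about the rest of the spectrum. The exponent is the one that Gadde, Jagadale, Jain and Sharma obtained under two conditions on the operators below $2\Delta_\phi$. For $\Delta_\phi/D\geq 3/4$ we prove the same exponent under a condition that involves only operators of high spin. This includes the value $3/4$, where their method gives no bound. The proof uses analytic functionals with derivatives transverse to the line $z=\bar z$, and its error terms are uniform in the spectrum. It also bounds the other OPE coefficients below $2\Delta_\phi$, and it shows that the four-point function on this line is generalized free up to an exponentially small relative error.
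\end{abstract}

\section{Introduction}

The normalization $C_T$ of the stress tensor two-point function is one of the few quantities defined in every local conformal field theory. The Ward identity makes the squared OPE coefficient $c^2_{\phi\phi T}$ proportional to $1/C_T$, so crossing symmetry can bound $C_T$ from below. In four dimensions this was done numerically in \cite{RRV,PSD}. No interacting unitary CFT with a stress tensor is known above six dimensions, and the growth of such bounds with $D$ measures how weakly coupled a theory there would have to be.

Conformal blocks at large $D$ were found in \cite{FKP}. Let $\phi$ be a scalar primary of dimension $\Delta_\phi=\delta_\phi D$. Gadde and Sharma \cite{GS} argued, by matching saddle points of a smeared OPE density, that its four-point function is generalized free at leading order when $\delta_\phi<3/4$. Gadde, Jagadale, Jain and Sharma \cite{GJJS} then applied the analytic functionals of \cite{Mazac,MP} on the diagonal $z=\bar z$. In their analysis an operator of dimension $\Delta<2\Delta_\phi$ contributes through a saddle point at
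\begin{equation}\label{zstar}
z_*(\Delta)=\frac{(2\Delta_\phi-\Delta)(2\Delta_\phi+\Delta-D)}{\Delta_\phi(4\Delta_\phi-D)} .
\end{equation}
They found that $c^2_{\phi\phi T}$ is at most $e^{-\alpha D}$ up to a prefactor, where
\begin{equation}\label{alpha}
e^{-\alpha}=z_T^{\,2\delta_\phi-1}(1-z_T)^{1/2},\qquad z_T=z_*(D)=\frac{4\delta_\phi-2}{4\delta_\phi-1}.
\end{equation}
That bound is conditional. Their functionals have opposite signs on a \emph{mirror pair}, meaning two operators with saddle points $z_*$ and $1-z_*$. They therefore require that the operators below $2\Delta_\phi$ alternate with their mirror images fewer than $O(D)$ times, and that no operator lies near the mirror image of the stress tensor. The second condition always fails at $\delta_\phi=3/4$.

Here we prove the following two statements for all sufficiently large $D$.
\begin{itemize}
\item If $1/2<\delta_\phi<3/4$, then with \emph{no assumption on the spectrum}
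\begin{equation}\label{main}
C_T\geq A\,D^{-38}\,e^{\alpha D}.
\end{equation}
The constant $A>0$ and the threshold for $D$ depend only on $\delta_\phi$, and are uniform on compact subsets of this interval.
\item For any $\delta_\phi>1/2$, the bound holds with $D^{-20L-38}$ in place of $D^{-38}$ if the following condition is met for some even $L\geq0$ and some $\eta>0$, both independent of $D$. The constants then depend on $L$ and $\eta$ as well.

{\bf Condition $(L,\eta)$:} any two primaries in $\phi\times\phi$, distinct or not, with spins greater than $L$ and dimensions $\Delta,\Delta'<2\Delta_\phi$ obey $|z_*(\Delta)+z_*(\Delta')-1|\geq\eta$.
\end{itemize}
Operators of spin at most $L$ are unrestricted. They may be arbitrarily dense and may form exact mirror pairs. The first statement is the case $L=0$ of the second, because for $\delta_\phi<3/4$ the condition follows from unitarity.

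We avoid the mirror obstruction by differentiating the crossing equation away from the diagonal. One transverse derivative gives a functional that has the same sign on mirror scalars. The spinning operators are then controlled by higher derivatives that annihilate low spins, as the null constraints of effective field theory do \cite{TWZ,CHVD}. We use the conformal Mandelstam variables of \cite{KPRZ,vRZ}. Operators near and above $2\Delta_\phi$ are handled by an elementary version of the master functionals of \cite{Paulos,CHP}. Related results for large $\Delta_\phi$ at fixed $D$ appear in \cite{vRZ,CHP,PR}, under gap or sparseness conditions on the light spectrum.

Section \ref{sec:func} constructs the functional and evaluates it. Section \ref{sec:bound} derives the bounds on OPE coefficients and on $C_T$. Section \ref{sec:gff} proves the conclusion of \cite{GS} on the diagonal. The kernels are built in appendix \ref{app:kernel}, and appendix \ref{app:blocks} establishes estimates for the large $D$ blocks that are uniform in spin.

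\section{Analytic functional bootstrap near the diagonal}\label{sec:func}

Fix $0<\eta<1$ and an even $L\geq 0$. Assume Condition $(L,\eta)$ and $1/2\leq\delta_\phi\leq1/\eta$. Write
\[
\sigma=2\Delta_\phi,\qquad \nu=\tfrac D2-1,\qquad k=L+1,\qquad \zm=1-\eta^2/20 .
\]
The constants implicit in $\lesssim$, $\asymp$, $O(\cdot)$ and $o(1)$ depend only on $L$ and $\eta$. So do the small constants $\epsilon>0$ and the threshold for $D$. In particular $\sigma\asymp D$.

The four-point function is $|x_{12}x_{34}|^{-\sigma}G(u,v)$, where $u=z\bar z$, $v=(1-z)(1-\bar z)$ and
\begin{equation}\label{ope}
G=1+\sum_{O}c^2_{\phi\phi O}\,G_{\Delta,\ell},\qquad G_{\Delta,\ell}(z)\equiv G_{\Delta,\ell}(z,z)\sim z^\Delta\quad(z\to0).
\end{equation}
The spins are even and $c^2_{\phi\phi O}\geq0$. Scalars have $\Delta>\nu$, and the other operators have $\Delta\geq \ell+2\nu\geq D$. The sum converges for $|\rho|,|\bar\rho|<1$, where $z=4\rho/(1+\rho)^2$ \cite{PRER,HR}. Crossing states that $u^{-\Delta_\phi}G$ is symmetric in $u$ and $v$.

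Put $\rho=re^{i\theta}$, $\bar\rho=re^{-i\theta}$ and $Y=\cos\theta$. Following \cite{KPRZ,vRZ}, define
\begin{equation}
(a,b,c)=\frac{2\,(\sqrt u,\sqrt v,1)}{1+\sqrt u+\sqrt v},\qquad \Psi(a,b)=\sqrt{abc}\;a^{-\sigma}G .
\end{equation}
Then $c=2-a-b$, crossing reads $\Psi(a,b)=\Psi(b,a)$, and
\begin{equation}\label{kin}
a=\frac{4r}{(1+r)^2},\qquad Y=\frac{c-b}{a},\qquad (1-\rho^2)(1-\bar\rho^2)=(1+r)^4\,bc .
\end{equation}
The diagonal is $Y=1$, or $(a,b)=(z,1-z)$. On it, $z^{-\sigma}G(z,z)$ is invariant under $z\to1-z$. The map $z\mapsto r(z)$ sends ${\cal R}=\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big)$ onto the unit disc slit along $(-1,0]$. Crossing and all its derivatives continue analytically to $z\in{\cal R}$.

\subsection{Reduction to two-dimensional blocks}

Restricting to the conformal group of a plane gives \cite{Hog}
\begin{equation}\label{reduce}
G_{\Delta,\ell}=\sum_{E=\Delta,\Delta+2,\ldots}\ \sum_{j=0,2,\ldots,\ell}\beta_{E,j}\,g_{E,j},\qquad \beta_{E,j}\geq0 .
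\end{equation}
The coefficients are non-negative by unitarity, and we do not need their values. With $h=(E-j)/2$ and $\bar h=(E+j)/2$, the two-dimensional blocks are
\begin{equation}\label{2d}
g_{E,j}=\tfrac12\rho^h\bar\rho^{\bar h}F_h(\rho^2)F_{\bar h}(\bar\rho^2)+(\rho\leftrightarrow\bar\rho),\qquad
F_h(x)=\sum_{n\geq0}\frac{(\frac12)_n}{n!}\frac{(h)_n}{(h+\frac12)_n}x^n .
\end{equation}
Unitarity gives $h\geq\nu/2$. Also $1\leq F_h(x)\leq(1-x)^{-1/2}$ for $0\leq x<1$.

Write $\sqrt{1-x}\,F_h(x)=\sum_n e_n(h)x^n$. By \eqref{kin}, the contribution of $g_{E,j}$ to $\Psi$ is
\begin{equation}
\psi_E(a)\frac{\sqrt a}{(1+r)^2}\,\Xi,\qquad \psi_E(a)=a^{-\sigma}r^E,\qquad
\Xi=\sum_{m,n}e_m(h)e_n(\bar h)\,r^{2m+2n}\,\T_{|j+2n-2m|}(Y),
\end{equation}
where $\T_j$ is the Chebyshev polynomial. We have $0\leq1-(h)_n/(h+\frac12)_n\leq n/2h$, and the absolute values of the Taylor coefficients of $\sqrt{1-x}$ sum to $2$. Hence $e_0=1$ and $|e_n|\leq n/h$ for $n\geq1$. The derivatives
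\begin{equation}\label{cheb}
\T_j^{(q)}(1)=\prod_{i=0}^{q-1}\frac{j^2-i^2}{2i+1}
\end{equation}
are positive for $q\leq j$, vanish for $q>j$, and are at most $(1+j)^{2q}$. For $q\leq2k$ it follows that
\begin{equation}\label{Xi}
\big|\partial_Y^q(\Xi-\T_j)\big|_{Y=1}\lesssim\frac1\sigma\,\frac{(1+j)^{2q}}{(1-|r|)^{2q+4}} .
\end{equation}

The exponential dependence on $D$ is carried by $\psi_E$, which obeys
\begin{equation}\label{dpsi}
\frac{d\log\psi_E}{dz}=\frac1z\Big(\frac{E}{\sqrt{1-z}}-\sigma\Big).
\end{equation}
It is increasing for $z>z_E\equiv1-E^2/\sigma^2$, and $z_E\leq\zm$ because $E\geq\nu$. Set
\begin{equation}
z_1=(5k+5)\frac{\log\sigma}{\sigma},\qquad w_0=4z_1,\qquad \gamma(w)=\Big(\frac{1-w}{1-w_0}\Big)^{\sigma}.
\end{equation}
We call $g_{E,j}$ \emph{light} if $z_E\geq z_1$ and \emph{heavy} otherwise. Its \emph{weight} is
\begin{equation}
\mu(E)=\psi_E(z_E)\quad\text{(light)},\qquad\qquad \mu(E)=\int_{w_0}^1dw\,\gamma(w)\psi_E(w)\quad\text{(heavy)}.
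\end{equation}

\subsection{Two analytic functionals}

The first functional is designed for the light blocks. Let ${\cal P}_d$ be a symmetric homogeneous polynomial of degree $d$ in $\partial_a,\partial_b$. Let $f_d$ be holomorphic in ${\cal R}$ with $f_d(1-z)=-f_d(z)$. Then
\begin{equation}\label{om1}
\omega_1=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dz}{2\pi i}\sum_{d=0}^{2k}f_d(z)\,({\cal P}_d\Psi)(z,1-z)
=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dz}{2\pi i}\sum_{q=0}^{2k}v_q(z)\,\partial_Y^q\Psi\big|_{Y=1}
\end{equation}
vanishes on a crossing symmetric $\Psi$, because the first integrand is odd. The second form follows from $\partial_a=\partial_b+d/dz$ and $\partial_b=-(2/z)\partial_Y$ after integrating by parts. We will see that the sign of $\omega_1$ on a light block is that of $n(z_E,j)$, where
\begin{equation}
n(z,j)=\sum_q v_q(z)\,\T_j^{(q)}(1).
\end{equation}
For example, when $L=0$ we take ${\cal P}_0=1$, ${\cal P}_1=-\partial_a-\partial_b$ and ${\cal P}_2=\partial_a\partial_b$, and find
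\[
n(z,j)=f_0+f_1'+\frac2z\,(2f_1+f_2')\,\T_j'(1)+\frac4{z^2}\,f_2\,\T_j''(1).
\]
A purely diagonal functional has only the odd term $f_0$. The term $f_1'$ is even, so it can be positive on both members of a mirror pair. The kernel $f_2$ does not affect scalars and is free to fix the sign for $j\geq2$.

To state the general construction, put $\eta'=\eta/30$. Let $S$ consist of $0$ and the points $z_*(\Delta)$ of the primaries with $\ell>L$ and $\Delta<\sigma$. Equation \eqref{zstar} gives $z_*\leq1-1/(4\delta_\phi)\leq1-\eta/4$. Together with Condition $(L,\eta)$, this shows that $|z+z'-1|\geq\eta/4$ for all $z,z'\in S$. Divide $[0,1]$ into $\lceil1/\eta'\rceil$ equal closed cells, and let $Z$ be the union of those within distance $2\eta'$ of $S$. Then $Z\subset[0,\zm]$, and $Z$ is disjoint from $1-Z$.

Let $\zeta$ be the coordinate that maps ${\cal R}$ to the unit disc,
\begin{equation}\label{zeta}
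z=\frac12-\frac{\zeta}{1+\zeta^2}.
\end{equation}
Appendix \ref{app:kernel} constructs kernels with two properties.
\begin{enumerate}
\item Each $f_d$ and each $v_q$ is $(1+\zeta^2)^{6k+6}$ times a real polynomial in $\zeta$. In particular they are $O\big((1+|z|)^{-6k-6}\big)$ on ${\cal R}$.
\item For even $j$ and $0\leq z\leq\zm$, we have $n(z,j)\gtrsim(1+j)^{4k}$ whenever $j\leq L$ or $z\in Z$.
\end{enumerate}
There are finitely many possible sets $Z$, so the constants do not depend on the spectrum. A light block is called \emph{good} if $j\leq L$ or $z_E\in Z$, and \emph{bad} otherwise.

The second functional is designed for the heavy blocks. It acts on the contribution ${\cal F}(z)$ of a block to $z^{-\sigma}G(z,z)$. The kernel
\begin{equation}
K(z,w)=\frac1{z-w}+\frac1{z-1+w}-\frac1z-\frac1{z-1}
\end{equation}
is odd under $z\to1-z$ and is $O(z^{-3})$ at infinity. For $x\in(0,1)$ different from $w$ and $1-w$, define
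\begin{equation}\label{Om}
\Omega_w=\int_{x-i\infty}^{x+i\infty}\frac{dz}{2\pi i}K(z,w){\cal F}(z)+\Theta(w-x){\cal F}(w)-\Theta(x-1+w){\cal F}(1-w),
\end{equation}
where $\Theta$ is the step function. By the residue theorem $\Omega_w$ does not depend on $x$. The choice $x=1/2$ shows that it vanishes on symmetric functions. Our functional is
\begin{equation}
\omega=\sigma^2\omega_1+\omega_2,\qquad \omega_2=\int_{w_0}^1dw\,\gamma(w)\,\Omega_w .
\end{equation}

We must check that $\omega$ can be swapped with the OPE \cite{QR}. In this paragraph only, constants may depend on the theory. Crossing gives $G=O((1-r)^{-2\sigma})$ as $r\to1$ on the real diagonal. By positivity,
\[
\sum_O c^2_{\phi\phi O}\sum_{E,j}\beta_{E,j}\,E^p|r|^E=O\big((1-|r|)^{-2\sigma-p}\big).
\]
In a strip around ${\rm Re}\,z=1/2$ we have $1-|r|\gtrsim|z|^{-1/2}$. There the sum of the absolute values of the terms is $O(1)$ for $z^{-\sigma}G$. By \eqref{Xi} and $j\leq E$, it is $O(|z|^{4k+4})$ for $\partial_Y^q\Psi$. With property 1, the contour integrals therefore converge absolutely, and the integrations by parts leave no boundary terms. The remaining integrals in $\omega_2$ converge because $(1-w)^\sigma G(w,w)$ is bounded. Hence
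\begin{equation}\label{sumrule}
\sum_O c^2_{\phi\phi O}\sum_{E,j}\beta_{E,j}\,\omega(E,j)=-\omega({\bf 1}).
\end{equation}

\subsection{Evaluating the functional in large $D$}

For $z_1\leq x\leq\zm$, let $\Gamma_x$ consist of the circle $|r|=r(x)$ and the two sides of the cut from $r=-r(x)$ to $r=-1$. For a single block, the contours in \eqref{om1} and \eqref{Om} can be deformed to $\Gamma_x$.

On the circle $|\psi_E|\leq\psi_E(x)$. On the cut put $z=-w'/(1-w')$ with $x\leq w'<1$, so that $r=-r(w')$. There $|\psi_E(z)|=(1-w')^\sigma\psi_E(w')$ and $1-|r|\geq\sqrt{1-w'}$. Property 1 and \eqref{Xi} give
\begin{equation}\label{est1}
|\omega_1^{\rm circle}|\lesssim(1+j)^{4k}\psi_E(x),\qquad
|\omega_1^{\rm cut}|\lesssim(1+j)^{4k}\int_x^1dw'\,(1-w')^{\sigma+4k}\psi_E(w').
\end{equation}

For $\omega_2$ there are three errors to bound. On the circle, $\int dw\oint|K\,dz|=O(1)$, since the $w$ integral leaves only a logarithmic singularity where the circle meets the real axis. On the cut, $|K|\leq2/(|z|(1+|z|)^2)$, so $|K\,dz|\leq2\sigma(1-w')\,dw'$. The last term of \eqref{Om} contributes $(1-w_0)^{-\sigma}\int_0^xg_{E,j}(z,z)\,dz\lesssim\psi_E(x)$ in absolute value. Since $|{\cal F}|\leq|\psi_E|/(1-|r|^2)$, and ${\cal F}\geq\psi_E$ on $(0,1)$, we obtain
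\begin{equation}\label{est2}
\omega_2(E,j)\geq\int_{\max(x,w_0)}^1\!dw\,\gamma\,\psi_E-O\big(\psi_E(x)+\sigma J_x\big),\qquad
J_x=\int_x^1dw\,(1-w)^\sigma\psi_E(w).
\end{equation}
We now treat three cases.

\medskip\noindent{\bf (I) Heavy blocks.} Take $x=z_1$. For $z\geq z_1$, equation \eqref{dpsi} and $E\geq\sigma\sqrt{1-z_1}$ give
\[
z\,\frac{d\log\psi_E}{dz}\geq\frac\sigma2(z-z_1)+(E-\sigma)_+ .
\]
Integrate this from $z_1$ to $w_0=4z_1$ and use $(3-\log4)/2>4/5$. The result is
\[
\psi_E(z_1)\leq\sigma^{-4k-4}\,4^{-(E-\sigma)_+}\,\psi_E(w_0).
\]
Since $\psi_E$ is increasing on $[z_1,1)$, we also have
\[
\psi_E(w_0)\lesssim\sigma\mu(E),\qquad J_{z_1}\leq e^{-\sigma z_1}\big(\psi_E(w_0)+\mu(E)\big)\lesssim\sigma^{-5k-4}\mu(E).
\]
The cut term in \eqref{est1} is $O(\sigma^{4k}J_{z_1})$. For $E\leq2\sigma$ this follows from $j\leq E$. For $E>2\sigma$ we have $E\psi_E\leq2\psi_E'$, so each integration by parts replaces a factor $E(1-w')$ by $O(\sigma)$, and the boundary terms are negative. Altogether $|\omega_1|\lesssim\sigma^{-3}\mu(E)$, and \eqref{est2} gives
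\begin{equation}\label{heavy}
\omega(E,j)\geq\big(1-O(1/\sigma)\big)\mu(E)\geq\tfrac12\mu(E).
\end{equation}

\medskip\noindent{\bf (II) Light blocks.} Take $x=z_E$. The function $(1-w)^\sigma\psi_E(w)=4^{-\sigma}r^{E-\sigma}(1-r)^{2\sigma}$ is decreasing, so $J_{z_E}\leq e^{-\sigma z_E}\mu(E)\leq\sigma^{-10}\mu(E)$. Thus \eqref{est2} gives $\omega_2\geq-O(\mu(E))$.

On the circle put $r=r(z_E)e^{i\vartheta}$, so that $dz=iz\sqrt{1-z}\,d\vartheta$. The ratio $\Phi=\psi_E/\mu(E)$ obeys
\[
|\Phi|=\big(1-z_E\sin^2\tfrac\vartheta2\big)^\sigma,\qquad
\log\Phi=-\tfrac14\sigma z_E\vartheta^2+O(\sigma z_E|\vartheta|^3).
\]
By property 1 and \eqref{Xi}, the rest of the integrand of $\omega_1$ equals
\[
\frac{z_E^{3/2}\sqrt{1-z_E}}{(1+r(z_E))^2}\Big[n(z_E,j)+(1+j)^{4k}\,O\big(|\vartheta|+\sigma^{-1}\big)\Big].
\]
Because $\sigma z_E\geq10\log\sigma$, the Gaussian approximation is uniform over all light blocks. The cut term is negligible by the bound on $J_{z_E}$. We find
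\begin{equation}
\omega_1(E,j)=\frac{z_E\sqrt{1-z_E}}{(1+r(z_E))^2\sqrt{\pi\sigma}}\;\mu(E)\Big[n(z_E,j)+o(1)\,(1+j)^{4k}\Big].
\end{equation}
For a good block this is $\gtrsim\sigma^{-3/2}\mu(E)$ by property 2, so $\sigma^2\omega_1$ dominates $\omega_2$. Therefore
\begin{equation}\label{light}
\omega(E,j)\geq\mu(E)\quad\text{(good)},\qquad\qquad \omega(E,j)\geq-O(\sigma^{4k+2})\,\mu(E)\quad\text{(bad)}.
\end{equation}

\medskip\noindent{\bf (III) Identity.} Closing the contour in \eqref{Om} to the right gives
\begin{equation}\label{Omid}
\Omega_w({\bf 1})=1-(1-w)^{-\sigma}.
\end{equation}
Hence $-\omega_2({\bf 1})\leq(1-w_0)^{-\sigma}\lesssim\sigma^{20k+20}$. In $\omega_1$, move the contour to ${\rm Re}\,z=1-1/\sigma$. There $|z^{-\sigma}|\lesssim1$ and $|b|\geq1/\sigma$, so $|\omega_1({\bf 1})|\lesssim\sigma^{2k}$. Thus
\begin{equation}\label{id}
-\omega({\bf 1})\lesssim D^{20L+40}.
\end{equation}

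\section{Bounds on the central charge}\label{sec:bound}

It remains to show that the bad blocks inside a $D$-dimensional multiplet are outweighed by the good ones. For a primary with $z_*=z_*(\Delta)\geq\eta'$, put $M_O=z_*^{-\sigma}G_{\Delta,\ell}(z_*)$. Appendix \ref{app:blocks} shows that, uniformly in $\Delta$ and $\ell$,
\begin{equation}\label{conc}
\sum_{\rm light}\beta_{E,j}\,\mu(E)\gtrsim M_O,\qquad\qquad
\sum_{{\rm light},\ |z_E-z_*|>\eta'}\beta_{E,j}\,\mu(E)\leq e^{-\epsilon D}M_O .
\end{equation}
There are three kinds of primary.
\begin{itemize}
\item If $\ell\leq L$, then $j\leq L$ in \eqref{reduce}, and there are no bad blocks.
\item If $\ell>L$ and $z_*<\eta'$, there are again none. For $\Delta\geq\sigma$ every block is heavy. For $D\leq\Delta<\sigma$, equation \eqref{zstar} gives $z_E\leq2(1-\Delta/\sigma)\leq2z_*<2\eta'$, so each light block has $z_E\in Z$.
\item If $\ell>L$ and $z_*\geq\eta'$, every bad block has $|z_E-z_*|>\eta'$. By \eqref{conc} the bad blocks carry an exponentially small fraction of the weight, which beats the power of $\sigma$ in \eqref{light}.
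\end{itemize}
In every case \eqref{heavy} and \eqref{light} give $\sum\beta_{E,j}\,\omega(E,j)\geq\frac14\sum\beta_{E,j}\,\mu(E)$. The sum rule \eqref{sumrule} and the estimate \eqref{id} now imply
\begin{equation}\label{total}
\sum_O c^2_{\phi\phi O}\sum_{E,j}\beta_{E,j}\,\mu(E)\lesssim D^{20L+40}.
\end{equation}
Using \eqref{conc} once more, we reach the general bound
\begin{equation}\label{general}
\sum_{O:\ z_*(\Delta)\geq\eta}c^2_{\phi\phi O}\;\frac{G_{\Delta,\ell}(z_*)}{z_*^{2\Delta_\phi}}\lesssim D^{20L+40}.
\end{equation}
Since $G_{\Delta,\ell}(z)\geq z^\Delta$, the factor multiplying each $c^2_{\phi\phi O}$ is exponentially large. It is the exponential factor found in \cite{GJJS} for a single operator.

Normalize $C_T$ so that a free scalar has $C_T=D/(D-1)$. With the blocks normalized as in \eqref{ope}, the Ward identity \cite{DO1} gives
\begin{equation}
c^2_{\phi\phi T}=\frac{D}{D-1}\frac{\Delta_\phi^2}{C_T}.
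\end{equation}
Given $\delta_\phi>1/2$, we may decrease $\eta$ until $z_T\geq\eta$ and $\delta_\phi\leq1/\eta$, since this only weakens Condition $(L,\eta)$. The stress tensor then appears in \eqref{general}. By \eqref{Tblock} its factor is $\gtrsim z_T^{D-\sigma}(1-z_T)^{-D/2}=e^{\alpha D}$. We conclude that
\begin{equation}\label{CT}
C_T\gtrsim D^{-20L-38}\,e^{\alpha D}.
\end{equation}

\subsection*{Case I: $1/2<\delta_\phi<3/4$}

Every spinning operator has $\Delta\geq D$, and $z_*$ is decreasing in that range. Hence $z_*\leq z_T<1/2$ for all of them, and Condition $(0,\eta)$ holds in every unitary theory with
\[
\eta=\min(z_T,\,1-2z_T),\qquad 1-2z_T=\frac{3-4\delta_\phi}{4\delta_\phi-1}.
\]
This proves \eqref{main}. The bound \eqref{general} is also unconditional here. Across this interval $\alpha$ rises from $0$ to $\log2$.

\subsection*{Case II: $\delta_\phi\geq3/4$}

The equation $z_*=1/2$ is solved by $\Delta=\delta_{\rm crit}D$, where
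\[
\delta_{\rm crit}=\tfrac12\Big(1+\sqrt{(2\delta_\phi-1)(4\delta_\phi-1)}\Big)\geq1 .
\]
A simple sufficient condition for \eqref{CT} is a higher spin gap: for some fixed $L$ and some fixed $\delta'>\delta_{\rm crit}$, no primary in $\phi\times\phi$ has $\ell>L$ and $\Delta<\delta'D$. At $\delta_\phi=3/4$ the stress tensor is its own mirror image, but this is harmless once $L\geq2$. Any $\delta'>1$ then gives $C_T\gtrsim D^{-20L-38}\,2^D$.

\subsection{Scope of the bound}

Some condition is necessary in Case II. In the theory of one free scalar $\varphi$, the operator $\phi=\varphi^2$ has $\delta_\phi\to1$, while $C_T\to1$. Its OPE contains conserved currents of all even spins. Their saddle points become dense in $(0,2/3)$, so Condition $(L,\eta)$ fails. We have not determined whether an unconditional exponential bound exists for $3/4\leq\delta_\phi<1$.

In Case II, our condition is weaker than asking the whole light spectrum to stay a fixed distance from its mirror image. It does not cover high spin operators whose distance from a mirror pair shrinks with $D$, which \cite{GJJS} allow at the level of their saddle point estimate. We have also not optimized the power of $D$, which is weaker than in that estimate.

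\section{Corrections to the generalized free correlator}\label{sec:gff}

The generalized free correlator on the diagonal is $G_{\rm GFF}(w)=1+w^\sigma+(w/(1-w))^\sigma$. We show that \eqref{total} implies
\begin{equation}\label{gff}
\sup_{0<w<1}\Big|\frac{G(w,w)}{G_{\rm GFF}(w)}-1\Big|\leq e^{-\epsilon D}.
\end{equation}
In Case I this holds with no assumption on the spectrum.

The ratio is crossing symmetric and continuous, so it is enough to take $w<1/2$. First let $w\geq1/3$, and apply $\Omega_w$ to the OPE. Use the contour $\Gamma_x$ with $x=z_1$ for a heavy block and $x=\min(z_E,w-1/\sigma)$ for a light one. On the circle $|K|\lesssim\sigma$, so
\[
\Omega_w={\cal F}(w)+O\big(\sigma\psi_E(x)+\sigma J_x\big).
\]
For a heavy block the error is $O(\mu(E))$ by the estimates in (I). For a light block $J_x\leq\psi_E(x)$, and $w^\sigma\psi_E(x)\lesssim\zm^\sigma\,\mu(E)$. The last inequality is immediate if $x=z_E$. Otherwise it follows from $(w/x)^\sigma\lesssim1$ and $r(x)^E\leq r(z_E)^E=z_E^\sigma\,\mu(E)$.

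Multiply by $w^\sigma$, sum over all blocks, and use \eqref{Omid} and \eqref{total}. This gives
\[
G(w,w)-1+w^\sigma-\Big(\frac{w}{1-w}\Big)^\sigma=O\big(D^{20L+41}\zm^\sigma\big),
\]
which proves \eqref{gff} for $1/3\leq w\leq1/2$. In particular $G(\frac12,\frac12)\leq3$. For $w<1/3$, positivity of the expansion in $r$ then gives $0\leq G(w,w)-1\leq2\big(r(\tfrac13)/r(\tfrac12)\big)^\nu$. Both $G$ and $G_{\rm GFF}$ are exponentially close to $1$ there, which completes the proof.

\appendix

\section{Constructing the kernels}\label{app:kernel}

We use ${\cal P}_{2m}=(\partial_a\partial_b)^m$ and ${\cal P}_{2m+1}=-(\partial_a+\partial_b)(\partial_a\partial_b)^m$. Let $t=-\partial_b$, and let $\partial$ be the derivative acting on the kernel. Integration by parts replaces $-\partial_a$ by $t+\partial$, so
\begin{equation}\label{symbols}
{\cal P}_{2m}\to(t+\partial)^m\,t^m,\qquad {\cal P}_{2m+1}\to(2t+\partial)(t+\partial)^m\,t^m .
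\end{equation}
A monomial $t^q\partial^{\,d-q}$ contributes $(2/z)^qf_d^{(d-q)}$ to $v_q$. We first work with odd kernels of the form $f_d=(z(1-z))^d s_d(z)$, with $s_d$ real and smooth on $[0,1]$. The resulting $v_q$ are smooth on $[0,1]$.

\subsection*{Spins $j\leq L$}

Let $m\leq L$ be even. By \eqref{cheb} and \eqref{symbols}, the kernels $f_{2m}$ and $f_{2m+1}$ do not contribute to $n(z,j)$ for $j<m$. For $j=m$ they contribute
\begin{equation}\label{tri}
(2/z)^m\,\T_m^{(m)}(1)\,\big(f_{2m}^{(m)}+f_{2m+1}^{(m+1)}\big).
\end{equation}
We claim that this can be made equal to any smooth function $p(z)$ on $[0,\zm]$.

On that interval let $U$ be the $(m+1)$-fold integral from $0$ of $(z/2)^mp(z)/\T_m^{(m)}(1)$. Extend $U$ smoothly to $[0,1]$ so that it vanishes near $1$, and put
\[
f_{2m}=\tfrac12\big(U'(z)-U'(1-z)\big),\qquad f_{2m+1}=\tfrac12\big(U(z)-U(1-z)\big).
\]
These kernels are odd, and they have the required zeros because $U=O(z^{2m+1})$. Since $m$ is even, the terms with argument $1-z$ cancel in \eqref{tri}. The bracket is then $U^{(m+1)}(z)$, which proves the claim.

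Apply this successively for $m=0,2,\ldots,L$, and set the unused kernels to zero. We obtain $n(z,j)=1$ for all even $j\leq L$ and $z\leq\zm$. Only $q\leq2k-1$ has occurred so far, so $|n(z,j)|\lesssim(1+j)^{4k-2}$ for all $j$.

\subsection*{Spins $j>L$}

The closed sets $Z$ and $1-Z$ are disjoint, and $0\in Z$. There is therefore a smooth odd kernel $f_{2k}$ that equals $z^{2k}$ in a neighbourhood of $Z$. It does not contribute for $j\leq L$, because $k>L$. For $z\in Z$ it contributes
\[
\sum_{q=k}^{2k}\binom{k}{2k-q}\frac{(2k)!}{q!}\,2^q\,\T_j^{(q)}(1).
\]
All terms are non-negative. The term $q=k$ is positive for every $j>L$, and the term $q=2k$ grows like $j^{4k}$. Adding a large fixed multiple of this kernel gives property 2.

\subsection*{Analytic kernels}

In the coordinate \eqref{zeta}, the reflection $z\to1-z$ is $\zeta\to-\zeta$, and
\[
z=\frac{(1-\zeta)^2}{2(1+\zeta^2)},\qquad \frac{d}{dz}=-\frac{(1+\zeta^2)^2}{1-\zeta^2}\frac{d}{d\zeta}.
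\]
Write each smooth kernel as $f_d=(1-\zeta^2)^{2d}(1+\zeta^2)^{6k+6}\,\tilde s_d(\zeta)$, with $\tilde s_d$ smooth and odd on $[-1,1]$. Then $z^{-q}f_d^{(d-q)}$ is a linear combination of derivatives of $\tilde s_d$ of order at most $d$. The coefficients are polynomials in $\zeta$ divisible by $(1+\zeta^2)^{6k+6}$.

By the Weierstrass theorem, we can replace each $\tilde s_d$ by an odd real polynomial that is arbitrarily close to it in $C^d[-1,1]$. This gives property 1. It changes $n(z,j)$ by an arbitrarily small multiple of $(1+j)^{4k}$, so property 2 survives.

\section{Conformal blocks in large $D$}\label{app:blocks}

\subsection*{An integral formula on the diagonal}

The diagonal blocks are known as finite sums of ${}_3F_2$ functions \cite{HOR}. We need a form whose spin dependence is easy to bound. It follows from the dimension shifting operators of Dolan and Osborn \cite{DO2}, and we rederive the relation that we use.

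Put $X=(r+1/r)/2=2/a-1$ and ${\cal E}=X\partial_X+Y\partial_Y$. Define
\[
{\cal H}=-\partial_X\partial_Y+\frac{Y\partial_X-X\partial_Y}{X^2-Y^2},\qquad
{\cal N}=\partial_X^2+\partial_Y^2+\frac{2(X\partial_X-Y\partial_Y)}{X^2-Y^2}.
\]
The quadratic Casimir, with eigenvalue $\Delta(\Delta-D)+\ell(\ell+D-2)$, is
\begin{equation}\label{casimir}
{\cal D}_\nu={\cal E}^2+(2\nu+2){\cal E}+2XY{\cal H}-{\cal N}.
\end{equation}
The operators ${\cal H}$ and ${\cal N}$ commute, since both are linear combinations of the radial Laplacians $\partial_p^2+p^{-1}\partial_p$ in the variables $p=X\pm Y$. Also ${\cal H}{\cal E}=({\cal E}+2){\cal H}$ and $[{\cal H},XY]=-({\cal E}+2)$. Therefore
\[
{\cal H}\,{\cal D}_\nu=({\cal D}_{\nu+1}+4\nu+4)\,{\cal H}.
\]

Let $W=(X^2-1)(Y^2-1)$. The operator ${\cal D}_\nu$ is formally self-adjoint for the weight $(X^2-Y^2)W^{\nu-1/2}$, and ${\cal H}$ is formally self-adjoint for the weight $X^2-Y^2$. Taking adjoints gives
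\[
{\cal D}_\nu{\cal H}^\dagger={\cal H}^\dagger({\cal D}_{\nu+1}+4\nu+4),\qquad {\cal H}^\dagger=W^{1/2-\nu}\,{\cal H}\,W^{1/2+\nu}.
\]
So ${\cal H}^\dagger G^{(\nu+1)}_{\Delta+1,\ell-1}$ solves the Casimir equation of $G^{(\nu)}_{\Delta,\ell}$. It is a series in $X^{-\Delta-2n}$ with coefficients polynomial in $Y$, so for generic $\Delta$ it is proportional to that block. At $Y=1$ this relation reads
\[
(X^2-1)^\nu\,G^{(\nu)}_{\Delta,\ell}\ \propto\ \partial_X\Big[(X^2-1)^{\nu+1}\,G^{(\nu+1)}_{\Delta+1,\ell-1}\Big].
\]
Iterating from the two-dimensional block of dimension $\Delta-\nu$ and spin $\ell+\nu$, we find for $\ell\geq2$
\begin{equation}\label{frac}
G_{\Delta,\ell}(z)=\frac{2^\nu(X^2-1)^{-\nu}}{B(\nu,\Delta-2\nu)}\int_X^\infty dX'\,(X'-X)^{\nu-1}(4r')^{\Delta-\nu}\,
F_{\frac{\Delta-\ell}2-\nu}(r'^2)\,F_{\frac{\Delta+\ell}2}(r'^2).
\end{equation}
Here $B$ is the beta function and $X'=(r'+1/r')/2$. The iteration proves \eqref{frac} for integer $\nu$. After dividing by $(2/X)^\Delta$, the series coefficients on both sides are rational in $\nu$, so it holds for odd $D$ too. It extends to the unitarity bound by continuity, with $F_0=1$.

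Unitarity makes both indices of $F$ in \eqref{frac} non-negative. As $r'\leq r$, the product of the two $F$'s lies between $(1-r^2)/(1-r'^2)$ and $1/(1-r'^2)$. With $y=X^{-2}$, use the identity
\[
\frac{(4r)^s}{1-r^2}=(2/X)^s\,{}_2F_1\big(\tfrac s2,\tfrac{s+1}2;s;y\big)
\]
and integrate term by term. For every spin $\ell\geq2$ this gives
\begin{equation}\label{sandwich}
(1-r^2)A_\Delta\leq G_{\Delta,\ell}(z)\leq A_\Delta,
\end{equation}
where
\begin{align*}
A_\Delta&=(2/X)^\Delta(1-y)^{-\nu}\,{}_2F_1\big(\tfrac\Delta2-\nu,\tfrac{\Delta+1}2-\nu;\Delta-\nu;y\big)\\
&=(2/X)^\Delta(1-y)^{-1/2}\,{}_2F_1\big(\tfrac{\Delta-1}2,\tfrac\Delta2;\Delta-\nu;y\big).
\end{align*}
The function $A_\Delta$ is the large $D$ block of \cite{FKP} on the diagonal. For $\Delta=D$ the first hypergeometric function is at least $1$, so
\begin{equation}\label{Tblock}
G_{D,2}(z)\geq(1-r^2)(1-y)\Big(\frac{z^2}{1-z}\Big)^{D/2}.
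\end{equation}

\subsection*{Growth of the blocks}

Let $\Delta\leq\sigma$, let $r$ range over a fixed compact interval in $(0,1)$, and let a dot denote $r\partial_r$. Put $\kappa=(1+r^2)/(1-r^2)$.

For $\ell\geq2$ define $H=\sqrt{X^2-1}\,A_\Delta$, so that $H\asymp G_{\Delta,\ell}(z)$ by \eqref{sandwich}. The hypergeometric equation is
\[
\ddot H-2\nu\kappa\dot H=(\Delta-1)(\Delta-D+1)H .
\]
Solving it recursively shows that $H$ is a series in $r^{\Delta-1+2n}$ with positive coefficients.

For $\ell=0$ define $H=G_{\Delta,0}(z)$, which has a positive series by \eqref{reduce}. At $Y=1$ the Casimir equation is
\[
\ddot H-D\kappa\dot H+(D-1)\,\partial_YG_{\Delta,0}=\Delta(\Delta-D)H .
\]
Only $j=0$ occurs in \eqref{reduce}, so \eqref{2d} gives $|\partial_YG_{\Delta,0}|\lesssim H$.

In both cases $\lambda=\dot H/H$ obeys $\lambda\geq\nu$ and $\dot\lambda\geq0$. The differential equations then give $\lambda=O(D)$, and hence
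\[
\dot\lambda=(\lambda_+-\lambda)(\lambda-\lambda_-)+O(D),\qquad
\lambda_\pm=\frac{D\kappa}2\pm\sqrt{\frac{D^2\kappa^2}4+\Delta(\Delta-D)} .
\]
Since $\Delta(\Delta-D)\geq-D^2/4$, we have $\lambda_-\leq\frac D2\frac{1-r}{1+r}$. So $\lambda-\lambda_-\gtrsim D$, while $\dot\lambda_+=O(D)$. The difference $\xi=\lambda-\lambda_+$ therefore obeys $\dot\xi=-(\lambda-\lambda_-)\xi+O(D)$. Integrating from a slightly smaller value of $r$, where $\xi=O(D)$, gives
\begin{equation}\label{lambda}
\lambda=\lambda_++O(1).
\end{equation}

\subsection*{Concentration at the saddle point}

We can now prove \eqref{conc}. Let $z_*\geq\eta'$, $r_*=r(z_*)$ and $E_*=\sigma\sqrt{1-z_*}$. Using $\kappa=(2-z)/(2\sqrt{1-z})$, equation \eqref{zstar} is equivalent to $E_*^2-D\kappa E_*=\Delta(\Delta-D)$ at $r_*$. The inequality $\sigma(1-z_*)\geq D/2$ selects the larger root, so $E_*=\lambda_+(r_*)$.

Put $Q(r)=\sum\beta_{E,j}r^E$. By \eqref{2d}, $Q\leq G_{\Delta,\ell}(z)\leq Q/(1-r^2)$. Equation \eqref{lambda} then gives
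\[
Q(r_*e^s)\lesssim e^{sE_*}Q(r_*)\qquad\text{for } s=\pm D^{-1/2}.
\]
By Markov's inequality, at least half of $Q(r_*)$ comes from terms with $|E-E_*|=O(\sqrt D)$. These terms have $|z_E-z_*|=O(D^{-1/2})$, so they are light.

For a light block and $z\leq\zm$, the derivative \eqref{dpsi} has the sign of $z-z_E$ and has size $\asymp\sigma|z-z_E|/z$. Integrating it from $z_E$ to $z_*$ gives
\[
\mu(E)\gtrsim\psi_E(z_*)\ \text{ if }|z_E-z_*|=O(D^{-1/2}),\qquad
\mu(E)\leq e^{-\epsilon D}\psi_E(z_*)\ \text{ if }|z_E-z_*|>\eta'.
\]
Finally, $\sum\beta_{E,j}\psi_E(z_*)=z_*^{-\sigma}Q(r_*)$ lies between $(1-r_*^2)M_O$ and $M_O$. Both parts of \eqref{conc} follow.

\end{document}
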